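\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}
\newcommand{\E}{\hat{\mathbb{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Comparison Theorem, Global Solvability and Counterexamples for Fully Coupled FBSDEs Driven by $G$-Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider forward-backward SDEs driven by a $G$-Brownian motion in which every coefficient may depend on $(X,Y,Z)$. For random Lipschitz coefficients we prove a comparison theorem on short intervals. For deterministic Lipschitz coefficients, with a non-degenerate diffusion that depends at most weakly on $Z$, we prove existence and uniqueness on every interval. This answers a question of Lu and Song. For random data the classical short-time theory fails: the system
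\[
dX_t=Z_tdt+dB_t,\qquad dY_t=Z_tdB_t+dK_t,\qquad Y_T=\Phi(X_T)
\]
may have no solution, or a continuum of solutions, however small $T$ and the Lipschitz constant of $\Phi$ are.
\end{abstract}

\textbf{MSC-classification}: 60H10, 60H30, 35K55

\section{Introduction}

Peng's $G$-expectation \cite{P} provides a stochastic calculus for a Brownian motion $B$ with uncertain volatility. Hu, Ji, Peng and Song \cite{HJPS1} solved the Lipschitz BSDE driven by $B$, whose solution contains a decreasing $G$-martingale $K$ besides $Y$ and $Z$. In \cite{HJPS2} they obtained the comparison theorem, and the Feynman-Kac formula for a forward equation that does not involve $(Y,Z)$.

The present paper deals with the fully coupled system
\begin{equation}\label{fb}
\left\{
\begin{aligned}
dX_t&=b(t,\Theta_t)dt+h_{ij}(t,\Theta_t)d\langle B^i,B^j\rangle_t+\sigma(t,\Theta_t)dB_t,\\
dY_t&=-f(t,\Theta_t)dt-g_{ij}(t,\Theta_t)d\langle B^i,B^j\rangle_t+Z_tdB_t+dK_t,\\
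Y_T&=\Phi(X_T),
\end{aligned}
\right.
\end{equation}
where $\Theta=(X,Y,Z)$ takes values in $\R^n\times\R\times\R^d$. For a classical Brownian motion there are two basic results. Random Lipschitz coefficients give a unique solution on short intervals, provided that $\sigma$ depends weakly enough on $z$ (Antonelli \cite{A}, Pardoux and Tang \cite{PT}). Deterministic coefficients with a non-degenerate $\sigma(t,x,y)$ give a unique solution on every interval (Ma, Protter and Yong \cite{MPY} for smooth coefficients, Delarue \cite{D} for Lipschitz ones).

Much less is known under $G$-expectation. Lu and Song \cite{LS} and Zheng \cite{Z} solved (\ref{fb}) on short intervals when $b,h,\sigma$ do not depend on $z$. For the same class, Li \cite{Li} replaced the smallness of $T$ by a weak coupling condition and proved a comparison theorem. Wang and Yuan \cite{WY} studied minimal solutions for monotone coefficients, and Li and Hu \cite{LH} studied related control problems. Lu and Song also obtained global solutions in the non-degenerate deterministic case, for coefficients with Lipschitz derivatives, and asked whether Lipschitz coefficients are enough.

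As far as we know, no well-posedness theorem allows $Z$ in the forward equation, even on a short interval. The obstacle is that a difference of two decreasing $G$-martingales is neither monotone nor a $G$-martingale. The estimate of \cite[Proposition 3.8]{HJPS1} therefore bounds the difference of two $Z$'s only by the \emph{square root} of the difference of the $Y$'s, and the usual contraction argument breaks down. We show that the global classical result survives and that the local one does not.

Our first result, Theorem \ref{comp}, is a comparison theorem for (\ref{fb}) with random coefficients. It implies that two solutions satisfy
\[
|Y^1_t-Y^2_t|\le\Lambda|X^1_t-X^2_t|
\]
on short intervals. The proof rests on the idea of \cite{HJPS2}, where a $dt$-term that is linear in $Z$ is removed with the help of an auxiliary process $\tilde B$ satisfying $\langle B,\tilde B\rangle_t=t$. We apply it to $Y^1-Y^2$ minus a multiple of $|X^1-X^2|$. The auxiliary process then absorbs the $Z$-dependence of the forward equation as well, and no estimate of $Z^1-Z^2$ is needed.

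Next, Theorem \ref{global} gives existence and uniqueness on an arbitrary interval for deterministic coefficients that are Lipschitz in $(x,y,z)$ and H\"older in $t$, with $\sigma$ non-degenerate. The dependence of $b$ and $h$ on $z$ may be of any size. The diffusion $\sigma$ may also depend on $z$, with a small Lipschitz constant. Existence follows the scheme of \cite{MPY} and uses the regularity theory of Bellman equations. Uniqueness comes from the comparison theorem.

Our last result, Theorem \ref{counter}, shows that the data in Theorem \ref{global} cannot be allowed to be random. With $b=z$, $\sigma=1$ and $h=f=g=0$, a random Lipschitz terminal function can destroy existence, or uniqueness, on every interval.

Section 2 collects the results that we quote. Sections 3, 4 and 5 contain the comparison theorem, the global solvability and the counterexamples, respectively.

\section{Preliminaries}

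Let $B$ be the canonical process on $\Omega_T=C_0([0,T];\R^d)$ and let $\mathcal F_t=\sigma(B_r:r\le t)$. We write $\E$ and $\E_t$ for the $G$-expectation and the conditional $G$-expectation associated with
\[
G(A)=\frac12\max_{\gamma\in\Gamma}\tr[\gamma A].
\]
Here $\Gamma$ is a convex compact set of symmetric matrices satisfying $\underline\sigma^2I\le\gamma\le\bar\sigma^2I$, with $\underline\sigma>0$. As in \cite{HJPS1,P}, $L_{ip}(\Omega_t)$ is the space of bounded Lipschitz cylinder functions and $L^p_G(\Omega_t)$ is its completion. The spaces $M^p_G$ and $S^p_G$ of adapted processes are the completions for the norms $(\E\int|\eta_t|^pdt)^{1/p}$ and $(\E\sup_t|\eta_t|^p)^{1/p}$. Repeated indices are summed, and $|\cdot|$ is the Euclidean norm, also for matrices.

\begin{theorem}\label{rep}
(\cite{DHP,DNS}) Let $\cP$ be the set of probability measures $P$ on $\Omega_T$ with $E_P\le\E$ on $L_{ip}(\Omega_T)$.
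\begin{description}
\item[(i)] $\cP$ is convex and weakly compact. For $\xi\in L^1_G(\Omega_T)$, the map $P\mapsto E_P[\xi]$ is continuous on $\cP$ and its maximum is $\E[\xi]$.
\item[(ii)] $P\in\cP$ if and only if $B$ is a $P$-martingale with $d\langle B\rangle_t=\gamma_tdt$ for a $\Gamma$-valued process $\gamma$.
\end{description}
\end{theorem}

A property holds quasi-surely (q.s.) if it holds $P$-a.s. for every $P\in\cP$. By (i) and Dini's theorem, $\E[\xi_j]\to0$ whenever $\xi_j\in L^1_G(\Omega_T)$ decrease to $0$ q.s. Under each $P\in\cP$, the $G$-It\^o integrals agree with the classical ones.

We use two more facts from \cite{P}. First, $G$-SDEs with Lipschitz coefficients have unique solutions in $S^2_G$. Second, for a symmetric matrix process $\eta\in M^1_G$,
\begin{equation}\label{Kform}
\frac12\int_0^t\eta^{ij}_rd\langle B^i,B^j\rangle_r-\int_0^tG(\eta_r)dr\quad\text{is a decreasing $G$-martingale.}
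\end{equation}

The coefficients of (\ref{fb}) may depend on $\omega$. We always assume the following.
\begin{description}
\item[(H1)] For fixed $(x,y,z)$, the coefficients $b,h_{ij},\sigma,f,g_{ij}$ belong to $M^2_G$ and $\Phi(x)\in L^2_G(\Omega_T)$. Moreover, $h_{ij}=h_{ji}$ and $g_{ij}=g_{ji}$. The functions $b,h_{ij},f,g_{ij}$ are $L$-Lipschitz in each of $x,y,z$, the function $\Phi$ is $\ell$-Lipschitz, $|\sigma|\le L$, and
\[
|\sigma(t,x,y,z)-\sigma(t,x',y',z')|\le L(|x-x'|+|y-y'|)+\kappa|z-z'|.
\]
\end{description}

\begin{definition}
A solution of (\ref{fb}) on $[s,T]$ is a quadruple $(X,Y,Z,K)$ satisfying (\ref{fb}) q.s. on $[s,T]$, where $X,Y\in S^2_G$, $Z\in M^2_G$, and $K$ is a decreasing $G$-martingale with $K_s=0$ and $K_T\in L^2_G(\Omega_T)$.
\end{definition}

We also need three classical results on parabolic equations. Put $Q_r(t,x)=[t,t+r^2)\times\{x':|x'-x|<r\}$ and $Q_r=Q_r(0,0)$. We denote by $|v|_0$ the supremum norm and by $[v]_\alpha$ the H\"older seminorm for the distance $|x-x'|+|t-t'|^{1/2}$. Set $[v]_{2+\alpha}=[D^2v]_\alpha+[\partial_tv]_\alpha$, where $D$ is the derivative in $x$.

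\begin{theorem}\label{pde}
Let all matrices $a$ and $a^\gamma$ below lie between $M^{-1}I$ and $MI$. There are $\alpha_1,\alpha_2\in(0,1)$, depending only on $n$ and $M$, with the following properties.
\begin{description}
\item[(i)] (\cite{KS}, \cite[Chapters VII and XI]{Lb}) Let $a$ be measurable, $v\in C^{1,2}(Q_2)$, $|v|\le M$ and $|\partial_tv+\tr[aD^2v]|\le M(1+|Dv|^2)$. Then $[v]_{\alpha_1;Q_1}\le C(n,M)$.
\item[(ii)] (\cite{Kr,W}) Let $0<\alpha\le\alpha_2$ and $\sup_\gamma[a^\gamma]_{\alpha;Q_2}\le M'$. Let the functions $c^\gamma$ be bounded in $C^\alpha(Q_2)$. Then every bounded viscosity solution of $\partial_tv+\sup_\gamma\{\tr[a^\gamma D^2v]+c^\gamma\}=0$ in $Q_2$ is classical, and
\[
[v]_{2+\alpha;Q_1}\le C(n,M,M',\alpha)\Big(|v|_{0;Q_2}+\sup_\gamma\big(|c^\gamma|_{0;Q_2}+[c^\gamma]_{\alpha;Q_2}\big)\Big).
\]
\item[(iii)] (\cite[Chapter IV]{Lb}) On a fixed cylinder, let $w=\osc v$ and $S=w+[v]_{2+\alpha}$. Then
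\[
|Dv|_0\le Cw^{\frac{1+\alpha}{2+\alpha}}S^{\frac1{2+\alpha}},\qquad [Dv]_\alpha\le Cw^{\frac1{2+\alpha}}S^{\frac{1+\alpha}{2+\alpha}},\qquad|\partial_tv|_0+|D^2v|_0\le CS.
\]
\end{description}
\end{theorem}

\section{Comparison theorem of fully coupled $G$-FBSDEs}

\subsection{A linear inequality}

In \cite{HJPS2} the auxiliary process lives on an extended $\tilde G$-expectation space. We realize it under each $P\in\cP$ as
\begin{equation}\label{dual}
\tilde B_t=\int_0^t\gamma_r^{-1}dB_r,\qquad\langle B,\tilde B\rangle_t=tI,\qquad d\langle\tilde B\rangle_t=\gamma_t^{-1}dt.
\end{equation}
For $d=1$, the pair $(B,\tilde B)$ has exactly the covariances that define $\tilde G$ in \cite{HJPS2}. Following \cite{HJ,Li}, we choose $P$ so that a given decreasing $G$-martingale is constant.

\begin{lemma}\label{flat}
Let $K$ be a decreasing $G$-martingale on $[s,T]$, let $t\in[s,T]$ and let $P\in\cP$. Then some $P'\in\cP$ agrees with $P$ on $\mathcal F_t$ and satisfies $K_T=K_t$, $P'$-a.s.
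\end{lemma}

\begin{proof}
For $P'\in\cP$ and $\xi\in L_{ip}(\Omega_t)$, put $\Psi(P',\xi)=E_{P'}[K_T-K_t+\xi]-E_P[\xi]$. Since $\E_t[K_T-K_t]=0$, we have
\[
\max_{P'}\Psi(P',\xi)=\E[\xi]-E_P[\xi]\ge0.
\]
By Theorem \ref{rep} and the minimax theorem, there is a $P'$ with $\Psi(P',\xi)\ge0$ for all $\xi$. Replacing $\xi$ by its large positive and negative multiples shows that $E_{P'}[\xi]=E_P[\xi]$. Taking $\xi=0$ shows that $K_T=K_t$, $P'$-a.s.
\end{proof}

\begin{lemma}\label{lin}
Let $R\in S^2_G$, let $K$ be a decreasing $G$-martingale on $[s,T]$, and let $\nu\ge0$ be a constant. Suppose that under every $P\in\cP$,
\[
dR_r=U_rdB_r+dK_r+dN_r-\nu(|R_r|+|U_r|)dr\quad\text{on }[s,T],
\]
where $U$ is progressively measurable, $\int_s^T|U_r|^2dr<\infty$ a.s., and $N$ is adapted, continuous and increasing. If $R_T\le0$ q.s., then $R\le0$ on $[s,T]$ q.s.
\end{lemma}

\begin{proof}
Fix $t$ and $P$, and work under the measure $P'$ of Lemma \ref{flat}. Put $e_r=U_r/|U_r|$, with $0/0=0$. Let $\Pi>0$ solve
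\[
d\Pi_r=\nu\Pi_r\big(\sgn(R_r)dr+e_rd\tilde B_r\big),\qquad\Pi_t=1.
\]
By (\ref{dual}), $d\langle\Pi,R\rangle_r=\nu\Pi_r|U_r|dr$. As $K$ is constant on $[t,T]$, It\^o's formula shows that $\Pi R-\int\Pi\,dN$ is a local martingale. Both $\sup\Pi$ and $\sup|R|$ are square integrable, so $\Pi R$ is a submartingale. Hence
\[
R_t\le E_{P'}[\Pi_TR_T|\mathcal F_t]\le0\quad P'\text{-a.s.}
\]
Since $R_t$ is $\mathcal F_t$-measurable, the same inequality holds $P$-a.s. The continuity of $R$ finishes the proof.
\end{proof}

\subsection{Comparison theorem}

\begin{theorem}\label{comp}
Let $\Lambda>\ell$ and $\kappa\Lambda<1$. There is a $T_0>0$, depending only on $L,\ell,\kappa,\Lambda,G,n$, with the following property. Let $T-s\le T_0$. For $k=1,2$, let $(X^k,Y^k,Z^k,K^k)$ solve (\ref{fb}) on $[s,T]$ with data $(b,h,\sigma,f^k,g^k,\Phi^k)$ satisfying (H1). If $\Phi^1\le\Phi^2$, $f^1\le f^2$ and $(g^1_{ij})\le(g^2_{ij})$ as matrices, then
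\[
Y^1_t-Y^2_t\le\Lambda|X^1_t-X^2_t|,\qquad t\in[s,T],\quad\text{q.s.}
\]
In particular, two solutions of the same system satisfy $|Y^1_t-Y^2_t|\le\Lambda|X^1_t-X^2_t|$.
\end{theorem}

\begin{proof}
Write $\hat X=X^1-X^2$, and similarly $\hat Y$ and $\hat Z$. Put $\hat\sigma_t=\sigma(t,\Theta^1_t)-\sigma(t,\Theta^2_t)$. Under any $P\in\cP$,
\[
d\hat X=\hat b\,dt+\hat\sigma dB,\qquad d\hat Y=-\hat fdt+\hat ZdB+dK^1-dK^2,
\]
where $\hat b$ and $\hat f$ include the terms with $d\langle B^i,B^j\rangle=\gamma^{ij}dt$. By the assumptions, $|\hat b|+\hat f^+\le C(|\hat X|+|\hat Y|+|\hat Z|)$.

Let $C_1>0$ be a constant to be chosen, and let $T_0=(\Lambda-\ell)/C_1$. For $\varepsilon\in(0,1)$, define
\[
\lambda_t=\ell+C_1(T-t),\qquad\varrho_t=(|\hat X_t|^2+\varepsilon^2)^{1/2},\qquad R_t=\hat Y_t-\lambda_t\varrho_t.
\]
Then $0\le\lambda\le\Lambda$ and $R_T\le0$. The constants $C$ and $C_2$ below depend neither on $C_1$ nor on $\varepsilon$. By It\^o's formula, $dR=UdB+dK^1-dK^2+Jdt$, where
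\[
U=\hat Z-\lambda\frac{\hat\sigma^{\top}\hat X}{\varrho},\qquad J\ge C_1\varrho-\hat f^+-\Lambda|\hat b|-\frac{\Lambda\bar\sigma^2}{2}\frac{|\hat\sigma|^2}{\varrho}.
\]

Put $m=|R|+|U|$. We have $|\hat Y|\le|R|+\Lambda\varrho$ and $|\hat Z|\le|U|+\Lambda|\hat\sigma|$, so
\[
|\hat\sigma|\le L(1+\Lambda)\varrho+L|R|+\kappa|U|+\kappa\Lambda|\hat\sigma|.
\]
Since $\kappa\Lambda<1$, it follows that
\[
|\hat X|+|\hat Y|+|\hat Z|+|\hat\sigma|\le C(\varrho+m).
\]
If $m\le\varrho$, this gives $|\hat\sigma|^2\le C\varrho^2$. If $m>\varrho$, it gives $|\hat\sigma|^2\le2L|\hat\sigma|\le Cm$. In both cases $|\hat\sigma|^2/\varrho\le C\varrho+Cm/\varepsilon$. Therefore
\[
J\ge(C_1-C_2)\varrho-\frac{C_2}{\varepsilon}(|R|+|U|).
\]
Choose $C_1=C_2$. As $-K^2$ is increasing, Lemma \ref{lin} applies with $K=K^1$ and $\nu=C_2/\varepsilon$. Thus $\hat Y\le\Lambda\varrho$, and we let $\varepsilon\to0$.
\end{proof}

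\begin{remark}
The estimate is the Lipschitz property of the decoupling field, in the language of \cite{MWZZ}. The use of $\hat Y-\lambda\varrho$ parallels the doubling of variables for viscosity solutions. The theorem shows that $X_0$ determines $Y_0$ on short intervals. We shall see in Section 5 that $X_0$ need not determine the processes $X$ and $Y$.
\end{remark}

\section{Global solvability in the non-degenerate case}

In this section we add the following assumption.
\begin{description}
\item[(H2)] The data are deterministic, $\ell\le L$, $|\Phi|\le L$ and $\sigma\sigma^\top\ge L^{-1}I$. For some $\beta\in(0,1]$ and for $\varphi=b,h_{ij},f,g_{ij}$, we have $|\varphi(t,x,0,0)|\le L$ and
\begin{align*}
|\varphi(t,x,y,z)-\varphi(t',x,y,z)|&\le L(1+|y|+|z|)|t-t'|^{\beta/2},\\
|\sigma(t,x,y,z)-\sigma(t',x,y,z)|&\le L|t-t'|^{\beta/2}.
\end{align*}
\end{description}
Constants $C$ now depend only on $L,\beta,G,n,T$. In particular, they do not depend on $\kappa$.

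\subsection{The associated PDE}

If $\kappa|p|\le1/2$, the contraction $z\mapsto\sigma(t,x,y,z)^\top p$ has a unique fixed point $\zeta(t,x,y,p)$, and $|\zeta|\le L|p|$. We consider the equation
\begin{equation}\label{eq}
\partial_tu+G(H)+\langle b,Du\rangle+f=0,\qquad u(T,\cdot)=\Phi,
\end{equation}
where
\[
H_{ij}=(\sigma^\top D^2u\,\sigma)_{ij}+2\langle h_{ij},Du\rangle+2g_{ij}
\]
and all coefficients are evaluated at $(t,x,u,\zeta(t,x,u,Du))$. For $\gamma\in\Gamma$, define functions of $(t,x,y,p)$ by substituting $z=\zeta$ in
\[
a^\gamma=\tfrac12\sigma\gamma\sigma^\top,\qquad c^\gamma=\langle b+\gamma^{ij}h_{ij},p\rangle+f+\gamma^{ij}g_{ij}.
\]
Then (\ref{eq}) is the case $\tau=1$ of the family
\begin{equation}\label{eqtau}
\partial_tu+\max_{\gamma\in\Gamma}\{\tr[a^\gamma D^2u]+\tau c^\gamma\}=0,\qquad u(T,\cdot)=\tau\Phi,\qquad\tau\in(0,1].
\end{equation}

We have $C^{-1}I\le a^\gamma\le CI$ and $|c^\gamma|\le C(1+|y|+|p|)(1+|p|)$. Let $\Delta$ denote the increment between two arguments with $|y|,|y'|\le M$ and $|p|,|p'|\le q$, where $\kappa q\le1/2$. Put $\mathsf d=|t-t'|^{\beta/2}+|x-x'|+|y-y'|$. The fixed point equation gives $|\Delta\zeta|\le2L(q\,\mathsf d+|p-p'|)$. Hence
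\begin{equation}\label{struct}
|\Delta a^\gamma|\le C(\mathsf d+\kappa|p-p'|),\qquad|\Delta c^\gamma|\le C_M(1+q)\big((1+q)\mathsf d+|p-p'|\big).
\end{equation}

We first treat data that are periodic in each coordinate of $x$, with $\Phi$ smooth. By a \emph{periodic solution} we mean a periodic $u\in C([0,T]\times\R^n)$ which is $C^{1,2}$ for $t<T$, satisfies $\kappa|Du|\le1/2$ and solves (\ref{eqtau}). Put
\[
\rho=\rho(t)=\tfrac12\min(1,\sqrt{T-t}).
\]

\begin{lemma}\label{zero}
There is an $\alpha_1\in(0,1)$, depending only on $L,G,n,T$, such that every periodic solution satisfies
\[
|u|\le C,\qquad|u(t,x)-\tau\Phi(x')|\le C(|x-x'|+\sqrt{T-t}),\qquad[u]_{\alpha_1;Q_\rho(t,x)}\le C\rho^{1-\alpha_1}.
\]
\end{lemma}

\begin{proof}
At a maximum point of $u(t,\cdot)$ we have $Du=0$ and $D^2u\le0$, so $-\partial_tu\le C(1+|u|)$. The symmetric inequality holds at a minimum point. Hence $|u|\le C$. Selecting a maximizer in (\ref{eqtau}), we obtain a measurable, uniformly elliptic $a(t,x)$ such that
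\[
|\mathcal Lu|\le C(1+|Du|^2),\qquad\mathcal L=\partial_t+\tr[aD^2].
\]

For a large constant $k$, this implies $\mathcal Le^{\pm ku}\ge-C$. For a large constant $k'$, the function $\psi=(|x-x'|^2+k'(T-t))^{1/2}$ satisfies $\mathcal L\psi\le0$. The maximum principle gives
\[
e^{\pm ku}\le e^{\pm k\tau\Phi(x')}+C\psi+C(T-t),
\]
which proves the second estimate. It follows that
\[
v(s,\xi)=\rho^{-1}\big(u(t+\rho^2s,x+\rho\xi)-u(t,x)\big)
\]
is bounded by $C$ on $Q_2$. Theorem \ref{pde}(i), applied to $v$, gives the third estimate.
\end{proof}

Fix $\alpha=\min(\alpha_1,\alpha_2,\beta)$, where $\alpha_2$ corresponds to the ellipticity constants of $a^\gamma$. Define
\[
|w|^*=\sup_{t<T,\,x}\big(|w(t,x)|+\rho(t)^\alpha[w]_{\alpha;Q_{\rho(t)}(t,x)}\big),\qquad\|w\|=|w|^*+|Dw|^*.
\]

\begin{lemma}\label{high}
There is a constant $\Lambda_0\ge1$, depending only on $L,\beta,G,n,T$, with the following property. Every periodic solution with $\|u\|<\infty$ and $\kappa\|u\|\le1/2$ satisfies
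\[
\|u\|\le\Lambda_0,\qquad|\partial_tu|+|D^2u|\le C/\rho.
\]
Moreover, for each $T'<T$, the seminorm $[u]_{2+\alpha}$ on $[0,T']\times\R^n$ is bounded by a constant depending only on $T'$ and the same parameters.
\end{lemma}

\begin{proof}
Let $\varepsilon\in(0,1/4]$ and $r=r(t)=\varepsilon\rho(t)$. The constants $C$ do not depend on $\varepsilon$ until it is fixed. For a given $(t,x)$, put
\[
v(s,\xi)=r^{-1}\big(u(t+r^2s,x+r\xi)-u(t,x)\big)\quad\text{on }Q_2,
\]
and let $w=\osc_{Q_2}v$. Lemma \ref{zero} gives
\begin{equation}\label{osc}
w\le C\varepsilon^{\alpha-1},\qquad r(1+w)\le C\varepsilon^\alpha.
\end{equation}

The function $v$ solves a Bellman equation with leading coefficients $a^\gamma$ and free terms $r\tau c^\gamma$, both evaluated along $u$. We use (\ref{struct}), Lemma \ref{zero} and $\kappa\|u\|\le1/2$. In the variables $(s,\xi)$, the leading coefficients have H\"older seminorm at most $C$. The free terms have H\"older norm at most
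\[
F=Cr(1+|Dv|_0)(1+|Dv|_0+[Dv]_\alpha).
\]
Theorem \ref{pde}(ii) now yields
\begin{equation}\label{sch}
[v]_{2+\alpha;Q_1}\le C(w+F).
\end{equation}

Let $N$ be the supremum of the left side of (\ref{sch}) over all $(t,x)$, that is,
\[
N=\sup_{t,x}r(t)^{1+\alpha}[u]_{2+\alpha;Q_{r(t)}(t,x)}.
\]
It is finite by (\ref{sch}), because $\|u\|<\infty$. Divide the segment between two points of $Q_{2r}(t,x)$ into $20$ equal parts. Each part lies in the cylinder $Q_{r(t')}(t',x')$ based at its earlier endpoint, and $r(t')\ge r(t)/2$. Hence $[v]_{2+\alpha;Q_2}\le CN$. By Theorem \ref{pde}(iii) and (\ref{osc}),
\[
F\le Cr(1+w)(1+w+N)\le C\varepsilon^\alpha(1+w+N).
\]
Taking the supremum in (\ref{sch}), we get $N\le C\varepsilon^{\alpha-1}+C\varepsilon^\alpha N$.

Fix $\varepsilon$ so that the last coefficient is at most $1/2$. Then $N\le C$, and Theorem \ref{pde}(iii) bounds $|Dv|_0$, $[Dv]_\alpha$, $|\partial_sv|_0$ and $|D^2v|_0$ by $C$. Scaling back and using Lemma \ref{zero}, we obtain all the assertions.
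\end{proof}

From now on we put $\kappa_0=1/(4\Lambda_0)$.

\begin{proposition}\label{exist}
Assume (H1) and (H2) with $\kappa\le\kappa_0$; no periodicity is required. Then (\ref{eq}) has a classical solution such that
\[
|u|+|Du|\le\Lambda_0,\qquad|\partial_tu|+|D^2u|\le C/\rho,\qquad|u(t,x)-\Phi(x)|\le C\sqrt{T-t},
\]
and $[u]_{2+\alpha}$ is finite on $[0,T']\times\R^n$ for each $T'<T$.
\end{proposition}

\begin{proof}
Step 1. Suppose that the data are periodic and $\Phi$ is smooth. Let $E$ be the Banach space of periodic functions $w$ on $[0,T)\times\R^n$ with $\|w\|<\infty$, and let $\mathcal B$ be its closed ball of radius $2\Lambda_0$. For $w\in\mathcal B$ we have $\kappa\|w\|\le1/2$. Let $a^\gamma_w$ and $c^\gamma_w$ be the values of $a^\gamma$ and $c^\gamma$ at $(t,x,w,Dw)$. By (\ref{struct}), their norms $|\cdot|^*$ are bounded uniformly in $\gamma$ and $w$.

We define $\mathcal Tw$ as the periodic classical solution $u$ of
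\begin{equation}\label{frozen}
\partial_tu+\max_\gamma\{\tr[a^\gamma_wD^2u]+c^\gamma_w\}=0,\qquad u(T,\cdot)=\Phi.
\end{equation}
To see that it exists, approximate the coefficients by Lipschitz ones with the same ellipticity and with locally uniform H\"older bounds. The value functions of the corresponding control problems are viscosity solutions. They satisfy
\begin{equation}\label{bar}
|u-\Phi|\le C'(T-t),
\end{equation}
where $C'$ may depend on the derivatives of $\Phi$. By Theorem \ref{pde}(ii), a subsequence converges to a classical solution of (\ref{frozen}) satisfying (\ref{bar}). It is unique by the maximum principle.

Apply Theorem \ref{pde}(ii) and (iii) to $\rho^{-2}(u-\Phi)$, rescaled from $Q_\rho(t,x)$. In view of (\ref{bar}), we find that $\partial_tu$ and $D^2u$ are bounded on $[0,T)\times\R^n$, uniformly in $w\in\mathcal B$. Thus $u$ and $Du$ are uniformly Lipschitz for the parabolic distance. As $\alpha<1$, the set $\mathcal T(\mathcal B)$ is relatively compact in $E$. If $w_k\to w$, every limit point of $\mathcal Tw_k$ solves (\ref{frozen}), by Theorem \ref{pde}(ii). So $\mathcal T$ is continuous.

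Schauder's fixed point theorem applies to $\mathcal T$ followed by the radial retraction onto $\mathcal B$. It gives $u=\tau\mathcal Tu$ with $\tau\in(0,1]$, where either $\tau=1$ or $\|u\|=2\Lambda_0$. This $u$ is a periodic solution of (\ref{eqtau}), so $\|u\|\le\Lambda_0$ by Lemma \ref{high}. Hence $\tau=1$.

Step 2. For general data, compose each coordinate of $x$ with the $4k$-periodic triangle wave that equals the identity on $[-k,k]$. Then mollify $\Phi$ at scale $1/k$. These operations preserve (H1) and (H2). The solutions from Step 1 satisfy Lemmas \ref{zero} and \ref{high} uniformly in $k$. By the Arzel\`a--Ascoli theorem, a subsequence converges to the required $u$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{global}
Assume (H1) and (H2) with $\kappa\le\kappa_0$, where $\kappa_0>0$ depends only on $L,\beta,G,n,T$. Then, for every $x\in\R^n$, the system (\ref{fb}) has a unique solution on $[0,T]$ with $X_0=x$. The processes $Y,Z,K$ are bounded, and
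\[
Y_t=u(t,X_t),\qquad Z_t=\zeta\big(t,X_t,u(t,X_t),Du(t,X_t)\big),
\]
where $u$ is given by Proposition \ref{exist}.
\end{theorem}

\begin{proof}
Step 1: existence. Put $\zeta^u(t,x)=\zeta(t,x,u,Du)$. For each coefficient $\varphi$, put $\varphi^u(t,x)=\varphi(t,x,u,\zeta^u)$. These functions are bounded on $[0,T)\times\R^n$. For each $T'<T$, they are uniformly continuous and Lipschitz in $x$ on $[0,T']\times\R^n$. Hence, for any $(s,x)$, the $G$-SDE
\begin{equation}\label{sde}
dX_t=b^u(t,X_t)dt+h^u_{ij}(t,X_t)d\langle B^i,B^j\rangle_t+\sigma^u(t,X_t)dB_t,\qquad X_s=x,
\end{equation}
has a unique solution on each $[s,T']$. Since the coefficients are bounded, it extends uniquely to a solution $X^{s,x}\in S^2_G$ on $[s,T]$.

Define $Y_t=u(t,X^{s,x}_t)$, $Z_t=\zeta^u(t,X^{s,x}_t)$ and $\eta_t=H(t,X^{s,x}_t)$. Then $Y\in S^2_G$ and $Z\in M^2_G$ are bounded. Also $\eta\in M^1_G$, because $H$ is uniformly continuous on each strip $[0,T']\times\R^n$ and $|H|\le C(T-t)^{-1/2}$. By (\ref{Kform}),
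\[
K_t=\frac12\int_s^t\eta^{ij}_rd\langle B^i,B^j\rangle_r-\int_s^tG(\eta_r)dr
\]
is a bounded decreasing $G$-martingale. It\^o's formula, equation (\ref{eq}) and the identity $(\sigma^u)^\top Du=\zeta^u$ give the backward equation in (\ref{fb}) on $[s,T)$. By continuity it holds on $[s,T]$.

Step 2: uniqueness. Let $(X,Y,Z,K)$ be any solution on $[0,T]$. Take $T_0$ from Theorem \ref{comp} with $\ell=\Lambda_0$ and $\Lambda=2\Lambda_0$, which is allowed because $2\kappa\Lambda_0\le1/2$.

Suppose that $Y_{s'}=u(s',X_{s'})$, as is the case for $s'=T$. Let $0\le s<s'$ with $s'-s\le T_0$. On $[s,s']$, both the given solution and the solution of Step 1 started from $(s,x')$ have the $\Lambda_0$-Lipschitz terminal function $u(s',\cdot)$. Theorem \ref{comp} gives
\[
|Y_s-u(s,x')|\le2\Lambda_0|X_s-x'|\quad\text{q.s., for all }x'\in\mathbb Q^n.
\]
Thus $Y_s=u(s,X_s)$. After finitely many steps this holds for all $s\in[0,T]$.

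Now compare the martingale parts of $Y_t$ and $u(t,X_t)$ under each $P\in\cP$. We get
\[
Z_t=\sigma(t,X_t,Y_t,Z_t)^\top Du(t,X_t),\qquad dt\times dP\text{-a.e.}
\]
This means that $Z_t=\zeta^u(t,X_t)$. Hence $X$ solves (\ref{sde}) and equals $X^{0,x}$. This determines $Y$ and $Z$, and then $K$.
\end{proof}

\begin{remark}
If $\sigma$ does not depend on $z$, then $\kappa=0$ and Theorem \ref{global} contains no smallness condition. If $b$ and $h$ do not depend on $z$ either, it answers the question of \cite{LS}. When $\sigma$ depends on $z$, we do not know the best value of $\kappa_0$.
\end{remark}

\begin{remark}
In Theorem \ref{global}, the bound $|\sigma|\le L$ can be relaxed to $|\sigma|\le L(1+|y|)$. Indeed, let $-m'=C(1+m)$ and $m(T)=L$, with $C$ large. Lemma \ref{lin}, applied to $Y-m$ and to $-Y-m$, gives $|Y|\le m(0)$ for every solution, whatever the forward equation is. So truncating $y$ inside $\sigma$ at the level $m(0)$ does not change the set of solutions.
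\end{remark}

\section{Counterexamples with a random terminal function}

Let $n=d=1$ and $\Gamma=[\underline\sigma^2,\bar\sigma^2]$, with $\delta=\bar\sigma^2-\underline\sigma^2>0$. We study the system
\begin{equation}\label{ex}
dX_t=Z_tdt+dB_t,\qquad dY_t=Z_tdB_t+dK_t,\qquad Y_T=\Phi(X_T).
\end{equation}
Define $A_t=0$ for $t\le T/2$, and
\[
A_t=\bar\sigma^2(t-T/2)-(\langle B\rangle_t-\langle B\rangle_{T/2})\quad\text{for }t\in[T/2,T].
\]
The process $A$ is increasing and $\delta$-Lipschitz. By (\ref{Kform}), $-\int\eta\,dA$ is a decreasing $G$-martingale for every nonnegative $\eta\in M^2_G$. So an integral against $dA$, with an integrand of any sign, is a difference of two decreasing $G$-martingales. We use such an integral to keep $Y$ small while $Z$ moves $X$.

\subsection{A solution of the homogeneous equation}

\begin{lemma}\label{hom}
For every $\ell>0$, there are $Z^*,\eta\in M^2_G$ and $\mu\in L^2_G(\Omega_T)$ with the following properties. The processes $Z^*$ and $\eta$ vanish on $[0,T/2]$, $Z^*\ge0$ and $|\mu|\le\ell$. The processes
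\[
X^*_t=\int_0^tZ^*_sds,\qquad Y^*_t=\int_0^tZ^*_sdB_s+\int_0^t\eta_sdA_s
\]
satisfy $Y^*_T=\mu X^*_T$, and $X^*_T>0$ q.s. on $\{A_T>0\}$.
\end{lemma}

\begin{proof}
Step 1: building blocks. Put $\varepsilon_k=2^{-8k}$. We only use indices $k\ge k_0$, where $k_0\ge1$ is so large that $\delta\varepsilon_{k+1}\le2^{-k-2}$ for these $k$. Define
\[
z^k_t=\varepsilon_k^{-1}\big[(A_t-2^{-k})^+-(A_{t-\varepsilon_k}-2^{-k})^+\big]\in[0,\delta].
\]
The integral $\int_0^tz^k_sds$ is the mean of $(A_s-2^{-k})^+$ over $[t-\varepsilon_k,t]$. Hence
\begin{equation}\label{gain}
(A_t-2^{-k})^+-\delta\varepsilon_k\le\int_0^tz^k_sds\le(A_t-2^{-k})^+.
\end{equation}

Let $M^k=\int z^kdB$, and let $y^k\in S^2_G$ solve the linear $G$-SDE
\[
dy^k=dM^k-\varepsilon_k^{-1}y^kdA,\qquad y^k_0=0.
\]
Both $z^k_t$ and $y^k_t$ vanish as long as $A_t\le2^{-k}$. Integration by parts gives
\begin{equation}\label{voc}
y^k_t=e^{-A_t/\varepsilon_k}M^k_t+\int_0^t(M^k_t-M^k_s)\,\varepsilon_k^{-1}e^{-(A_t-A_s)/\varepsilon_k}dA_s.
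\end{equation}

In this proof, $C$ depends only on $G$ and $T$. We have $\langle M^k\rangle_T\le C$. By (\ref{gain}) and $0\le z^k\le\delta$,
\[
\langle M^k\rangle_t-\langle M^k\rangle_s\le C(A_t-A_s+\varepsilon_k).
\]
Under each $P\in\cP$, write $M^k$ as a time-changed Brownian motion, on an extension of the space if necessary. Let $\Xi$ be the $\frac14$-H\"older seminorm of that Brownian motion on $[0,C]$. Then $E_P[\Xi^2]\le C$ and
\[
|M^k_t-M^k_s|\le C\,\Xi\,(A_t-A_s+\varepsilon_k)^{1/4}.
\]
Inserting this in (\ref{voc}) gives $\sup_t|y^k_t|\le C\,\Xi\,\varepsilon_k^{1/4}$. Therefore
\begin{equation}\label{small}
\|y^k\|_{S^2_G}\le C2^{-2k}.
\end{equation}

Step 2: superposition. By (\ref{small}), the series
\[
\bar Z=\sum_k2^{-7k}z^k,\qquad\bar Y=\sum_k2^{-7k}y^k,\qquad\bar\eta=-\sum_k2^ky^k,\qquad V_t=\sum_k2^{k+9}\sup_{s\le t}|y^k_s|
\]
converge in $S^2_G$, and $d\bar Y=\bar ZdB+\bar\eta\,dA$. Put $\bar X_t=\int_0^t\bar Z_sds$. If $A_t>2^{-k}$, then (\ref{gain}) for the index $k+1$ gives
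\begin{equation}\label{lower}
\bar X_t\ge2^{-7(k+1)}\big(2^{-k-1}-\delta\varepsilon_{k+1}\big)\ge2^{-8k-9}.
\end{equation}
If $A_t\le2^{-k}$, then $y^k_t=0$. In both cases $2^{-7k}|y^k_t|\le2^{k+9}|y^k_t|\bar X_t$. Summing over $k$, we obtain
\begin{equation}\label{ratio}
|\bar Y_t|\le V_t\bar X_t.
\end{equation}

Step 3: cut-off. The process $\chi=(1-V/\ell)^+$ is continuous and decreasing. Put $Z^*=\chi\bar Z$ and $\eta=\chi\bar\eta$. Then
\[
X^*_T=\chi_T\bar X_T+\int_0^T\bar X_s(-d\chi_s),\qquad Y^*_T=\chi_T\bar Y_T+\int_0^T\bar Y_s(-d\chi_s).
\]
The measure $-d\chi$ is carried by $\{V\le\ell\}$, and $\chi_T=0$ unless $V_T\le\ell$. So (\ref{ratio}) gives
\[
|Y^*_T|\le(\ell\wedge V_T)X^*_T.
\]

If $A_T=0$, then $V_T=0$. If $A_T>0$, let $s_0$ be the last zero of $A$. Then $V_{s_0}=\bar X_{s_0}=0$, so $\chi>0$ near $s_0$. By (\ref{lower}), $\bar X_t>0$ for $t>s_0$. Hence $X^*_T>0$.

Define $\mu=Y^*_T/X^*_T$ on $\{X^*_T>0\}$, and $\mu=0$ elsewhere. Then $|\mu|\le\ell$ and $Y^*_T=\mu X^*_T$. The variables $\mu_j=Y^*_T/(X^*_T+1/j)$ belong to $L^2_G(\Omega_T)$, and
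\[
|\mu-\mu_j|\le\frac{\ell\wedge V_T}{1+jX^*_T}.
\]
The right side is a bounded element of $L^2_G(\Omega_T)$. It decreases to $0$ q.s., because $V_T=0$ on $\{X^*_T=0\}$. By the consequence of Dini's theorem noted in Section 2, $\mu_j\to\mu$ in norm. Thus $\mu\in L^2_G(\Omega_T)$.
\end{proof}

\subsection{Failure of uniqueness and of existence}

\begin{theorem}\label{counter}
Let $T>0$ and $\ell>0$ be arbitrary.
\begin{description}
\item[(i)] There is an affine function $\Phi(x)=\xi+\mu x$, with $\xi,\mu\in L^2_G(\Omega_T)$ and $|\mu|\le\ell$, for which (\ref{ex}) has a continuum of solutions with $X_0=0$.
\item[(ii)] There is an $\ell$-Lipschitz function $\Phi$, with $\Phi(x)\in L^2_G(\Omega_T)$ for all $x$, for which (\ref{ex}) has no solution with $X_0=0$.
\end{description}
\end{theorem}

\begin{proof}
We use the notation of Lemma \ref{hom}. For $\lambda\in[-1,1]$, put
\[
K^\lambda_t=-\int_0^t(|\eta_s|-\lambda\eta_s)dA_s,\qquad Z^\lambda=\lambda Z^*,\qquad Y^\lambda=K^0+\lambda Y^*.
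\]
Each $K^\lambda$ is a decreasing $G$-martingale, and $dY^\lambda=Z^\lambda dB+dK^\lambda$. For $v\in\Gamma$, let $P_v\in\cP$ be the law under which $\gamma_t=v$ on $[0,T/2]$ and $\gamma_t=\underline\sigma^2$ afterwards. The map $v\mapsto P_v$ is weakly continuous. Under $P_v$ we have $A_T>0$, and hence $X^*_T>0$, a.s.

(i) Take $\Phi(x)=K^0_T+\mu(x-B_T)$. Since $Y^*_T=\mu X^*_T$, every quadruple $(B+\lambda X^*,Y^\lambda,Z^\lambda,K^\lambda)$ solves (\ref{ex}). These solutions are distinct under $P_v$.

(ii) Fix $v_0\in(\underline\sigma^2,\bar\sigma^2)$ and put $\theta=\langle B\rangle_{T/2}-v_0T/2$. Take
\[
\Phi(x)=K^0_T+\mu\max\big\{-X^*_T,\ \min\{X^*_T,\ x-B_T+\theta\}\big\}.
\]
For each constant $q>0$, the two quadruples
\begin{equation}\label{family}
\big(B-\theta\pm(q+X^*),\ Y^{\pm1},\ Z^{\pm1},\ K^{\pm1}\big)
\end{equation}
solve (\ref{ex}) on $[T/2,T]$.

For this system, the difference of any two solutions satisfies $|\hat Y|\le\ell|\hat X|$, with no restriction on $T$. Indeed, $|\hat X|$ is absolutely continuous with derivative at most $|\hat Z|$. So Lemma \ref{lin} applies to $R=\pm\hat Y-\ell|\hat X|$ with $\nu=\ell$.

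Suppose that $(X,Y,Z,K)$ is a solution on $[0,T]$ with $X_0=0$. Put $W=X-B+\theta$ on $[T/2,T]$. Comparison with (\ref{family}) gives
\[
|Y_t-Y^{\pm1}_t|\le\ell\,|W_t\mp(q+X^*_t)|\quad\text{for all }t\in[T/2,T]\text{ and all rational }q>0,\text{ q.s.}
\]
Consequently,
\begin{equation}\label{force}
Y_t=Y^{\pm1}_t\quad\text{whenever}\quad\pm W_t\ge X^*_t.
\end{equation}
At $t=T/2$ we have $X^*_t=Y^{\pm1}_t=0$, so (\ref{force}) gives $Y_{T/2}=0$. On $[0,T/2]$ it follows that $Y_t=\E_t[Y_{T/2}]=0$, and hence $Z=0$. Thus $W_{T/2}=\theta$.

Now work under $P_v$ with $v>v_0$, so that $\theta>0$. Until $W-X^*$ reaches $0$, we have $Y=Y^1$ by (\ref{force}). On that interval the quadratic variation of $Y-Y^1$ vanishes, so $Z=Z^*$ and $W-X^*$ is constant. Therefore $W-X^*=\theta$ on all of $[T/2,T]$, which means that $X_T-B_T=X^*_T$. In the same way, $X_T-B_T=-X^*_T$ under $P_v$ with $v<v_0$. We conclude that
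\[
E_{P_v}[X_T-B_T]=\sgn(v-v_0)\,E_{P_v}[X^*_T],\qquad v\ne v_0.
\]
By Theorem \ref{rep}(i), both expectations are continuous in $v$. This is impossible, because $E_{P_{v_0}}[X^*_T]>0$.
\end{proof}

\begin{remark}
If $\delta=0$, then (\ref{ex}) is uniquely solvable for every random Lipschitz $\Phi$ when $T$ is small \cite{PT}. If $\Phi$ is deterministic, bounded and Lipschitz, it is uniquely solvable for every $T$ and $\delta$, by Theorem \ref{global}. So the counterexamples need both uncertain volatility and random data. The passage from non-uniqueness to non-existence through a parameter follows the idea of Dieudonn\'e's counterexample to Peano's theorem in a Banach space \cite{Di}.
\end{remark}

\renewcommand{\refname}{\large References}
\begin{thebibliography}{99}

\bibitem{A} F. Antonelli, Backward-forward stochastic differential equations, Ann. Appl. Probab. 3 (1993), 777--793.

\bibitem{D} F. Delarue, On the existence and uniqueness of solutions to FBSDEs in a non-degenerate case, Stochastic Process. Appl. 99 (2002), 209--286.

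\bibitem{DHP} L. Denis, M. Hu and S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, Potential Anal. 34 (2011), 139--161.

\bibitem{Di} J. Dieudonn\'e, Deux exemples singuliers d'\'equations diff\'erentielles, Acta Sci. Math. (Szeged) 12 (1950), 38--40.

\bibitem{DNS} Y. Dolinsky, M. Nutz and H. M. Soner, Weak approximation of $G$-expectations, Stochastic Process. Appl. 122 (2012), 664--675.

\bibitem{HJ} M. Hu and S. Ji, Stochastic maximum principle for stochastic recursive optimal control problem under volatility ambiguity, SIAM J. Control Optim. 54 (2016), 918--945.

\bibitem{HJPS1} M. Hu, S. Ji, S. Peng and Y. Song, Backward stochastic differential equations driven by $G$-Brownian motion, Stochastic Process. Appl. 124 (2014), 759--784.

\bibitem{HJPS2} M. Hu, S. Ji, S. Peng and Y. Song, Comparison theorem, Feynman-Kac formula and Girsanov transformation for BSDEs driven by $G$-Brownian motion, Stochastic Process. Appl. 124 (2014), 1170--1195.

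\bibitem{Kr} N. V. Krylov, Nonlinear Elliptic and Parabolic Equations of the Second Order, Reidel, 1987.

\bibitem{KS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, Math. USSR Izv. 16 (1981), 151--164.

\bibitem{Li} X. Li, Forward-backward stochastic differential equations driven by $G$-Brownian motion under weakly coupling condition, arXiv:2211.15041.

\bibitem{LH} X. Li and M. Hu, Necessary and sufficient conditions for optimal control of coupled forward-backward stochastic control systems driven by $G$-Brownian motion, arXiv:2610.29494.

\bibitem{Lb} G. M. Lieberman, Second Order Parabolic Differential Equations, World Scientific, 1996.

\bibitem{LS} H. Lu and Y. Song, Forward-backward stochastic differential equations driven by $G$-Brownian motion, arXiv:2104.06868.

\bibitem{MPY} J. Ma, P. Protter and J. Yong, Solving forward-backward stochastic differential equations explicitly: a four step scheme, Probab. Theory Related Fields 98 (1994), 339--359.

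\bibitem{MWZZ} J. Ma, Z. Wu, D. Zhang and J. Zhang, On well-posedness of forward-backward SDEs: a unified approach, Ann. Appl. Probab. 25 (2015), 2168--2214.

\bibitem{PT} E. Pardoux and S. Tang, Forward-backward stochastic differential equations and quasilinear parabolic PDEs, Probab. Theory Related Fields 114 (1999), 123--150.

\bibitem{P} S. Peng, Nonlinear Expectations and Stochastic Calculus under Uncertainty, Springer, 2019.

\bibitem{WY} B. Wang and M. Yuan, Forward-backward stochastic differential equations driven by $G$-Brownian motion, Appl. Math. Comput. 349 (2019), 39--47.

\bibitem{W} L. Wang, On the regularity theory of fully nonlinear parabolic equations: II, Comm. Pure Appl. Math. 45 (1992), 141--178.

\bibitem{Z} G. Zheng, Local wellposedness of coupled backward stochastic differential equations driven by $G$-Brownian motions, J. Math. Anal. Appl. 506 (2022), 125540.

\end{thebibliography}

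\end{document}
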